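\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathscr B}
\newcommand{\catC}{\mathbf C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
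\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\bDe}{\bar\Delta}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\DIM}{\operatorname{dim}_q}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[A highest weight characterization of current algebras]
{{\bf A highest weight characterization of current algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev asked for which positively graded Lie algebras, reductive in degree
zero, the graded modules form a (weakly) {\em $\B$-highest weight category}.
We answer this question for the dominance order and all classes $\B$ of
connected Noetherian algebras. Up to extension by an algebra of derivations
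commuting with the degree zero part, the only such Lie algebras are products
of simple Lie algebras and {\em current algebras}, possibly twisted by a
diagram automorphism. For Lie algebras of subexponential growth, BGG
reciprocity alone forces this structure. We also show that Hamiltonian and
divergence-free vector fields have no highest weight theory for any order
with a minimal element.
\end{abstract}

\maketitle

\section{Introduction}

Chari and Pressley \cite{CP} attached to each dominant weight of a simple Lie
algebra $\fs$ a {\em global} and a {\em local Weyl module}. By
\cite{BCM,BBCKL,CI}, the projective graded modules over the current algebra
$\fs[t]$ are filtered by global Weyl modules, and the multiplicities are the
composition multiplicities of local Weyl modules. This {\em BGG reciprocity}
is one of the examples behind Kleshchev's theory of {\em affine highest weight
categories} \cite{Kl}, which extends the theory of Cline, Parshall and Scott
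\cite{CPS} to infinite dimensional graded algebras.

In \cite[\S10.3]{Kl} Kleshchev asks how general this example is: for which
positively graded Lie algebras $\g$ with reductive $\g_0$ do the graded modules
form a (weakly) $\B$-highest weight category? He singles out Lie algebras of
vector fields and equivariant map algebras. In this paper we give a complete
answer, over $\C$, for the dominance order on highest weights.

Let $\fs$ be a finite dimensional simple Lie algebra and $\sigma$ a diagram
automorphism of order $r\in\{1,2,3\}$, with eigenspaces $\fs_j$, $j\in\Z/r$. By
a {\em current algebra} we mean
$$
\fs[t]^\sigma:=\bigoplus_{j\geq0}\fs_j\otimes t^j,
$$
where $t$ has any positive degree. We say that $\g$ is {\em of current type} if
$\g=\fc\rtimes\fa$, where
\begin{itemize}
\item $\fc$ is a finite product of current algebras and of simple Lie algebras
placed in degree zero;
\item $\fa=\fa_0\oplus\fa_+$ is a graded subalgebra commuting with $\fc_0$, and
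$\fa_0$ is central in $\g$.
\end{itemize}
An example is $\fs[t]\rtimes\C\, t^2\partial_t$.

Let $\catC(\g)$ be the category of graded $\g$-modules described in
\S\ref{SSAxioms}, where the highest weight axioms are also recalled. In
Theorems A, B and C the order is the dominance order.

\vspace{2mm}
\noindent
{\bf Theorem A.}
{\em The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\catC(\g)$ is weakly $\B$-highest weight for some class $\B$
of connected left Noetherian algebras;
\item[{\rm (ii)}] $\catC(\g)$ is $\B$-highest weight for some such class;
\item[{\rm (iii)}] $\g=\fc\rtimes\fa$ is of current type and $U(\fa_+)$ is
Noetherian.
\end{enumerate}}
\vspace{2mm}

Nothing is assumed about the growth of $\g$, its weights or its ideals. For
commutative $\B$ the answer is shorter still.

\vspace{2mm}
\noindent
{\bf Theorem B.}
{\em The category $\catC(\g)$ is affine highest weight if and only if it is
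polynomial highest weight, if and only if $\g=\fc\times\fa$ with $\fc$ as above
and $\fa$ finite dimensional abelian.}
\vspace{2mm}

If $\g$ does not grow too fast, the finiteness axioms are not needed.

\vspace{2mm}
\noindent
{\bf Theorem C.}
{\em Suppose that $\g$ has subexponential growth. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] the projective modules have standard filtrations, that is,
{\tt (SC1)} holds;
\item[{\rm (ii)}] BGG reciprocity holds as an identity of characters;
\item[{\rm (iii)}] $\g$ is of current type.
\end{enumerate}}
\vspace{2mm}

For the proofs of Theorems A, B and C see \S\ref{SSProofs}. The growth condition
in Theorem C cannot be dropped, see \S\ref{SSFree}. For vector fields we can
treat other orders as well.

\vspace{2mm}
\noindent
{\bf Theorem D.}
{\em Let $\g$ be the Lie algebra of Hamiltonian, or of divergence-free,
polynomial vector fields on $\C^n$, $n\geq2$, vanishing at the origin. Then
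{\tt (SC1)} fails for every partial order which has a minimal element.}
\vspace{2mm}

The paper is organized as follows. Section~\ref{SPrel} fixes the axioms and
notation. In Section~\ref{SBGG} we show that BGG reciprocity forces the weights
of $\g$ to be multiples of roots, and that it passes to the rank one subalgebra
attached to each root. Section~\ref{SCurrent} proves reciprocity for all
current algebras.

The main work is in Section~\ref{SRankOne}, where $\g_0=\fsl_2$. The characters
of the proper standard modules are then orthogonal polynomials, with recurrence
coefficients $1-u_m(q)$. We show that $u_m$ has non-negative coefficients, so
subexponential growth forces it to be zero or a single power of $q$. We then
construct a commutative {\em integral domain} whose $m$th component has graded
dimension $u_m$. Hence the indices $m$ with $u_m\neq0$ form a semigroup, on
which the degree of $u_m$ is additive. Only two non-empty semigroups survive,
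and they give the types ${\tt A}_1^{(1)}$ and ${\tt A}_2^{(2)}$.
Section~\ref{SClass} deduces the classification in all ranks, and
Section~\ref{SEx} contains examples and the proof of Theorem D.

\subsection*{Comments on the existing literature}
The closest earlier work is that of Khoroshkin \cite{Kh}. He related the Euler
form of a graded Lie algebra to orthogonal polynomials and gave criteria for BGG
reciprocity; \S\ref{SSOrth} is a version of this formalism. Such criteria test a
given Lie algebra, but do not say which Lie algebras pass the test. We know of
no earlier classification, even for $\g_0=\fsl_2$.

That current algebras satisfy reciprocity is the theorem of Chari and Ion
\cite{CI}, except in type ${\tt A}_{2\ell}^{(2)}$. There they treat the
hyperspecial subalgebra, which is not $\fsl_{2\ell+1}[t]^\sigma$; for the latter
see \cite{Ch}. We therefore include a uniform proof. It combines the Laplacian
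of \cite{Ko,GL} with an induction in the spirit of Garland's method \cite{Ga}.
The new content of Theorems A--C is the converse direction. The ring $R$ of
\S\ref{SSDomain} is modelled on the coordinate ring of the semi-infinite flag
manifold, cf.\ \cite{BF}.

We do not classify the pairs consisting of a Lie algebra and an {\em arbitrary}
order. Other orders do give further examples: parahoric subalgebras with the
Cherednik order \cite{FKMO,FKM}, and the hyperspecial algebra of \cite{CI},
whose order must take halves of long roots into account. See also \cite{Kato}
for higher level versions of reciprocity. Apart from Theorem D, what we prove
about other orders is in Remark~\ref{ROrders}. Positive characteristic is not
considered.

\section{Preliminaries}\label{SPrel}

\subsection{Graded Lie algebras and the axioms}\label{SSAxioms}
Throughout, $\g=\bigoplus_{d\geq0}\g_d$ is a complex Lie algebra with $\g_0$
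reductive and each $\g_d$ a finite dimensional semisimple $\g_0$-module. Put
$\n:=\bigoplus_{d>0}\g_d$. Fix a Cartan subalgebra $\h\subseteq\g_0$, simple
roots $\al_i$ and Chevalley generators $e_i,f_i$. Let $\ff\subset\g_0$ be the
subalgebra generated by the $f_i$, let $W$ be the Weyl group, and let $Q_+$ be
the set of sums of simple roots. We write $\mu\leq\la$ if $\la-\mu\in Q_+$.

Weight spaces are denoted by superscripts. Thus $\n^{>0}$, $\n^{<0}$ and
$\n^{\leq0}$ are the sums of the $\n^\ga$ with $\ga>0$, $\ga<0$ and $\ga\leq0$.
For a dominant integral weight $\la$, let $L(\la)$ be the simple $\g_0$-module,
and write $L(\la)^*=L(\la^*)$.

Let $\catC(\g)$ consist of the graded $\g$-modules $M=\bigoplus_dM_d$ which are
bounded below and whose components are finite dimensional semisimple
$\g_0$-modules. We write $q$ for the degree shift, and $\DIM M$, $\ch M$ and
$[M:L(\la)]_q$ for the graded dimension, character and multiplicities. We call
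$\la$ a {\em type} of $M$ if $[M:L(\la)]_q\neq0$. Inequalities between series
are coefficientwise. A graded space has {\em subexponential growth} if its
graded dimension converges for $|q|<1$. By the PBW theorem, this property passes
from $\n$ to $U(\n)$.

The projective cover of $L(\la)$ is $P(\la)=U(\n)\otimes L(\la)$. We denote its
highest weight generator, and the image of this generator in any quotient, by
$v$. Following \cite{Kl}, the {\em standard module} $\De(\la)=P(\la)/K(\la)$ is
the largest quotient all of whose types are $\leq\la$. The {\em proper standard
module} $\bDe(\la)$ is the largest quotient all of whose types in positive
degrees are $<\la$. The algebra $B_\la:=\End(\De(\la))^{\rm op}$ is connected
and is identified with $\De(\la)^\la$, and
$\bDe(\la)=\De(\la)\otimes_{B_\la}\C$. Consider the following conditions on all
$\la$:
\begin{enumerate}
\item[{\tt (SC1)}] $K(\la)$ has a descending filtration with zero intersection
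whose factors are of the form $q^m\De(\mu)$ with $\mu>\la$;
\item[{\tt (SC2)}] $B_\la$ belongs to $\B$;
\item[{\tt (FGen)}] $\De(\la)$ is a finitely generated $B_\la$-module;
\item[{\tt (HWC)}] $\De(\la)$ is a free $B_\la$-module of finite rank.
\end{enumerate}
We call $\catC(\g)$ {\em weakly $\B$-highest weight} if the first three hold,
and {\em $\B$-highest weight} if all four hold. The words {\em affine} and {\em
polynomial} refer to the classes of finitely generated commutative algebras and
of polynomial algebras.

These are the axioms of \cite[\S5.1]{Kl}, with one change: we do not require
finitely generated modules to be Noetherian. That requirement already fails for
$\fsl_2[t]$. Indeed, in $\De(2)=(\C^2[x_1]\otimes\C^2[x_2])^{S_2}$, the elements
vanishing on the diagonal form a submodule which needs infinitely many
generators of trivial type.

A filtration with zero intersection is finite in each degree. We use this
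without comment when applying long exact sequences.

\subsection{Homology}
For $M,N\in\catC(\g)$ put
$$
H_k(M):=H_k(\n,M),\qquad \Tor_k(M,N):=H_k(M\otimes N)^{\g_0}.
$$
The second expression is symmetric in $M$ and $N$. If $K\subseteq\n P(\la)$ is a
submodule, then $H_k(P(\la)/K)\cong H_{k-1}(K)$ for $k\geq1$.

\begin{Lemma}\label{LTypes}
If\, $\Tor_k(M,N)\neq0$, then $H_k(M)$ has a type $\nu$ such that $\nu^*$ is a
type of $N$.
\end{Lemma}
\begin{proof}
Filter $N$ by degree, and use
$\Tor_k(M,L(\nu^*))=\Hom_{\g_0}(L(\nu),H_k(M))$.
\end{proof}

\begin{Lemma}\label{LSC}
If {\tt (SC1)} holds, then all types of $H_k(\De(\la))$, $k\geq1$, are $>\la$.
This is true with any partial order in place of the dominance order.
\end{Lemma}
\begin{proof}
Use $H_k(\De(\la))\cong H_{k-1}(K(\la))$, $H_0(\De(\mu))=L(\mu)$, and induction
on $k$.
\end{proof}

\begin{Lemma}\label{LLowTor}
\begin{enumerate}
\item[{\rm (i)}] $\DIM\Tor_0(\De(\la),\bDe(\mu^*))=\delta_{\la,\mu}$.
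\item[{\rm (ii)}] If all types of $H_1(\De(\la))$ are $>\la$, then
$\Tor_1(\De(\la),\bDe(\mu^*))=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By Lemma~\ref{LTypes}, applied in both orders, the space vanishes unless
$\la\leq\mu$ and $\mu\leq\la$. If $\la=\mu$, the same lemma allows us to replace
$\bDe(\la^*)$ by $L(\la^*)$.

(ii) Suppose the space is non-zero. Lemma~\ref{LTypes} gives $\la<\mu$. Applied
in the other order, it gives a type of $H_1(\bDe(\mu^*))$ which is
$\leq\la^*<\mu^*$. This contradicts the maximality of the quotient
$\bDe(\mu^*)$.
\end{proof}

\subsection{Current algebras}\label{SSCurrent}
We recall some facts from \cite[\S\S7.4, 8.3]{Kac}. Let $\fp=\fs[t]^\sigma$.
Then $\fp_0=\fs_0$ is simple, and each $\fs_j$ is a non-trivial simple
$\fp_0$-module. Let $\theta$ and $\theta_s$ be the highest root and the highest
short root of $\fp_0$, and let $\theta_0$ be the highest weight of $\fs_1$. The
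pairs $(\fp_0,\theta_0)$ which occur are the following:
\begin{equation}\label{EList}
\theta_0=\theta\ \text{(any type)},\qquad
\theta_0=\theta_s\ ({\tt B},{\tt C},{\tt F},{\tt G}),\qquad
\theta_0=2\theta_s\ ({\tt B}_\ell,\ \ell\geq1).
\end{equation}
Here ${\tt B}_1={\tt A}_1$ with $\theta_s=\theta$. The algebra $\fp_{>0}$ is the
nilradical of a maximal parabolic subalgebra of the corresponding affine Lie
algebra. By the Gabber--Kac theorem \cite[Theorem 9.11]{Kac}, the algebra $\fp$
is generated by $\fp_0$ and a vector $e_0$, subject to two sets of relations:
those of a lowest weight vector of $L(\theta_0)$, and
\begin{equation}\label{ESerre}
(\ad e_0)^{1+\lan\al_i,\theta_0^\vee\ran}e_i=0\qquad\text{for all }i.
\end{equation}
The left hand side has weight $s_{\theta_0}(\al_i+\theta_0)$.

\section{BGG reciprocity}\label{SBGG}

\subsection{Orthogonality and freeness}\label{SSOrth}
For a positively graded module $Y$ put $E(Y):=\sum_k(-1)^k\ch\Lambda^kY$, so that
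$E(Y)\ch\Sym(Y)=1$. For graded characters $f,f'$, let $(f,f')$ be the
coefficient of the trivial character in $E(\n)ff'$. Then
$$
(\ch M,\ch N)=\sum_k(-1)^k\DIM\Tor_k(M,N).
$$

\begin{Definition}
We say that $\g$ satisfies {\tt (BGG)} if for all $\la$
\begin{equation}\label{EBGG}
\ch P(\la)=\sum_\mu\,[\bDe(\mu^*):L(\la^*)]_q\,\ch\De(\mu).
\end{equation}
\end{Definition}

We have $(\ch P(\la),\ch N)=[N:L(\la^*)]_q$. Moreover, both the $\ch P(\mu)$ and
the $\ch\De(\mu)$ are $q$-adic bases, being congruent to the $\ch L(\mu)$ modulo
$q$. So {\tt (BGG)} is equivalent to
\begin{equation}\label{EOrth}
(\ch\De(\la),\ch\bDe(\mu^*))=\delta_{\la,\mu}\qquad\text{for all }\la,\mu.
\end{equation}

\begin{Proposition}\label{PSCBGG}
{\tt (SC1)} implies {\tt (BGG)}.
\end{Proposition}
\begin{proof}
Put $N=\bDe(\mu^*)$. By Lemmas~\ref{LSC} and \ref{LLowTor},
$\Tor_1(\De(\la),N)=0$ for all $\la$. For $k\geq2$ we have
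$\Tor_k(\De(\la),N)\cong\Tor_{k-1}(K(\la),N)$, which vanishes by induction. Now
Lemma~\ref{LLowTor}(i) gives (\ref{EOrth}).
\end{proof}

\begin{Proposition}\label{PFree}
If {\tt (BGG)} holds, then $\ch\De(\la)=\DIM B_\la\cdot\ch\bDe(\la)$, and
$\De(\la)$ is free over $B_\la$.
\end{Proposition}
\begin{proof}
Write $\ch\De(\la)=\sum_{\nu\leq\la}a_\nu\ch\bDe(\nu)$, where
$a_\la=\DIM B_\la$. By (\ref{EOrth}), $a_\nu=(\ch\De(\la),\ch\De(\nu^*))$. If
$\nu<\la$, expand $\ch\De(\nu^*)$ in the $\ch\bDe(\eta^*)$ with $\eta\leq\nu$;
then (\ref{EOrth}) gives $a_\nu=0$. By the graded Nakayama lemma there is a
surjection of $B_\la$-modules $\bDe(\la)\otimes B_\la\to\De(\la)$. It is
bijective since the graded dimensions agree.
\end{proof}

\subsection{The weights of $\g$}
Consider the condition
\begin{enumerate}
\item[{\tt (Root)}] every non-zero weight of $\n$ is an integer multiple of a
root of $\g_0$.
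\end{enumerate}
We shall use the formula of \cite{PRV}: for a finite dimensional semisimple
$\g_0$-module $Y$,
\begin{equation}\label{EPRV}
[Y\otimes L(\la):L(\nu)]=\dim\{y\in Y^{\nu-\la}\mid
e_i^{\lan\la,\al_i^\vee\ran+1}y=0\ \text{for all $i$}\}.
\end{equation}

\begin{Proposition}\label{PRoot}
{\tt (BGG)} implies {\tt (Root)}.
\end{Proposition}
\begin{proof}
The generator of $\De(\mu)$ is killed by each weight vector of $\g$ whose weight
is not $\leq0$. By the PBW theorem, $\De(\mu)=U(\ff)U(\n^{\leq0})v$ and
$\bDe(\mu)=U(\ff)U(\n^{<0})v$. Taking $\ff$-coinvariants, we get
$$
\sum_\nu[\De(\mu):L(\nu)]_q\leq\DIM U(\n^{\leq0}),\qquad
[\bDe(\mu^*):L(\la^*)]_q\leq\DIM U(\n^{<0})^{\la^*-\mu^*}.
$$
Fix $D$, and take $\la$ far from all walls. By (\ref{EPRV}),
$\sum_\nu[P(\la):L(\nu)]_q\equiv\DIM U(\n)$ modulo $q^D$. As $D$ is arbitrary,
(\ref{EBGG}) gives
$$
\DIM U(\n)\leq\DIM U(\n^{<0})\cdot\DIM U(\n^{\leq0}).
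$$
The longest element of $W$ shows that $\DIM\n^{<0}=\DIM\n^{>0}$. Hence
$\n=\n^{>0}\oplus\n^{\leq0}$.

So the $W$-orbit of a non-zero weight of $\n$ lies in $Q_+\cup-Q_+$, and it
meets $Q_+$. Choose $\ga$ of minimal height in its intersection with $Q_+$, and
choose $i$ with $(\ga,\al_i)>0$. Then $s_i\ga\in-Q_+$, so $\ga$ is a multiple
of $\al_i$.
\end{proof}

{\em For the rest of this section we assume {\tt (Root)}.} Then the center of
$\g_0$ is a direct factor of $\g$. It has no effect on any of our conditions, so
we assume that $\g_0$ is semisimple. By the PBW theorem,
\begin{equation}\label{EPres}
\De(\la)=P(\la)/U(\g)\n^{>0}v,\qquad
\bDe(\la)=P(\la)/U(\g)(\n^{>0}+\n^0)v .
\end{equation}
Hence $B_\la$ is a quotient of $U(\n^0)$. It also follows that
\begin{equation}\label{EH1}
\text{the types of $H_1(\De(\la))$ are $>\la$, and those of $H_1(\bDe(\la))$ are
$\geq\la$.}
\end{equation}

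The following converse to Proposition~\ref{PSCBGG} is essentially known, cf.\
\cite{BCM,Kh}.

\begin{Lemma}\label{LFilt}
If {\tt (BGG)} holds and all $\bDe(\mu)$ are finite dimensional, then
{\tt (SC1)} holds.
\end{Lemma}
\begin{proof}
List the dominant weights congruent to $\la$ modulo the root lattice as
$\mu_1,\mu_2,\dots$, so that $\mu_i<\mu_j$ implies $i<j$. Let
$P^j\subseteq P:=P(\la)$ be generated by the isotypic components of the types
$\mu_i$, $i\geq j$. Then $\bigcap_jP^j=0$. The module $P^j/P^{j+1}$ is generated
in type $\mu_j$ and has no larger type. By (\ref{EPres}), it is a quotient of
$m_j(q)\De(\mu_j)$, where $m_j=[H_0(P^j):L(\mu_j)]_q$.

Put $N=\bDe(\mu_j^*)$. Lemma~\ref{LTypes} gives $m_j=\DIM\Tor_0(P^j,N)$, and
together with (\ref{EH1}) it gives $\Tor_1(P/P^j,N)=0$. Therefore
$$
m_j\leq\DIM\Tor_0(P,N)=[N:L(\la^*)]_q .
$$
By (\ref{EBGG}), equality holds, and $P^j/P^{j+1}\cong m_j\De(\mu_j)$. Finally,
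$m_j$ is a polynomial, it vanishes unless $\mu_j\geq\la$, and it equals $1$ if
$\mu_j=\la$.
\end{proof}

\subsection{Ideals}
Let $\fc_0$ be an ideal of $\g_0$. Put $N:=[\fc_0,\g]$, and let $\fa$ be the
centralizer of $\fc_0$ in $\g$. Then $\g=N\oplus\fa$, and the ideal of $\g$
generated by $\fc_0$ is
\begin{equation}\label{EIdeal}
\fc=N+[N,N].
\end{equation}
By {\tt (Root)}, the other simple factors of $\g_0$ commute with $\fc$.

\begin{Lemma}\label{LIdeal}
\begin{enumerate}
\item[{\rm (i)}] If $\la$ vanishes on $\h\cap\fa$, then $\bDe_\g(\la)$ restricts
to $\bDe_\fc(\la)$.
\item[{\rm (ii)}] If $\fc_0=\g_0$, then
$\De_\g(\la)=U(\g)\otimes_{U(\fc)}\De_\fc(\la)$, and $\g$ satisfies {\tt (BGG)}
if and only if $\fc$ does.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The algebra $\fa$ acts on $U(\fc)$ by derivations which preserve the left
ideal defining $\bDe_\fc(\la)$. This makes $\bDe_\fc(\la)$ a module over
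$\fc\rtimes\fa$ with $\fa v=0$. An element of $\fc\cap\fa$ has weight zero and
positive degree, so it kills $v$, and its two actions agree. Hence
$\bDe_\fc(\la)$ is a $\g$-module. By (\ref{EPres}) it is a quotient of
$\bDe_\g(\la)$.

Conversely, $\fa v=0$ in $\bDe_\g(\la)$. Indeed, if $\be$ is a positive root
outside $\fc_0$ and $k>0$, then $\la-k\be=s_\be(\la+k\be)$ is not a weight of
this module. So $v$ generates $\bDe_\g(\la)$ over $\fc$, and it satisfies the
relations of $\bDe_\fc(\la)$.

(ii) The first claim follows from (\ref{EPres}), since $\n^{>0}\subseteq\fc$. In
passing from $\fc$ to $\g$, the character $\ch\De(\la)$ is multiplied by
$\DIM U(\g/\fc)$, the series $E$ is divided by the same factor, and
$\ch\bDe(\la)$ is unchanged. Now use (\ref{EOrth}).
\end{proof}

\subsection{Reduction to rank one}
Let $J$ be a set of simple roots and $\fl\subseteq\g_0$ its Levi subalgebra.
Write $\n=\fu^-\oplus\n_J\oplus\fu^+$, where $\n_J$ has its weights in $\Z J$
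and $\fu^\pm$ has the remaining positive, respectively negative, weights. We use
the subscript $J$ for modules over $\fl\oplus\n_J$.

\begin{Lemma}\label{LDeep}
Fix $D$ and the values of $\la$ on the coroots of $J$. If $\lan\la,\be^\vee\ran$
is large enough for all simple $\be\notin J$, then
$$
[\De(\la):L(\nu)]_q\equiv[U(\fu^-)\otimes\De_J(\la):L_J(\nu)]_q\pmod{q^D}
$$
for all $\nu$, and likewise for $\bDe$. In particular, if $\la$ is far from all
walls, then $U(\n^0)\to B_\la$ is bijective in degrees $<D$, and
$[\bDe(\la):L(\nu)]_q\equiv\DIM U(\n^{<0})^{\nu-\la}$ modulo $q^D$.
\end{Lemma}
\begin{proof}
Let $X$ be induced from $\De_J(\la)$, regarded as a module over the sum of the
weight spaces of $\g$ with weights in $\Z J+Q_+$. By (\ref{EPres}), $\De(\la)$ is
the quotient of $X$ by the submodule generated by the vectors
$f_\be^{\lan\la,\be^\vee\ran+1}v$, $\be\notin J$. These are highest weight
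vectors for $\g_0$, so the submodule is obtained from them by applying
$U(\n)U(\ff)$. Hence, in degrees $<D$, its weights lie below $\la$ by a height
which tends to infinity with the $\lan\la,\be^\vee\ran$.

In the same way, for $\nu$ at a bounded distance from $\la$, the module $L(\nu)$
agrees with the $\g_0$-module parabolically induced from $L_J(\nu)$ up to a
height which tends to infinity. Only such $\nu$ occur in degrees $<D$. Comparing
characters gives the formula. The proof for $\bDe$ is the same, and the last
assertion is the case $J=\emptyset$.
\end{proof}

For a root $\al$, with corresponding subalgebra $\fsl_2(\al)\subseteq\g_0$, put
$$
\g^{(\al)}:=\fsl_2(\al)\oplus\bigoplus_{k\in\Z}\n^{k\al}.
$$
Roots which are conjugate under $W$ give isomorphic algebras.

\begin{Proposition}\label{PReduction}
If $\g$ satisfies {\tt (BGG)}, then so does every $\g^{(\al)}$.
\end{Proposition}
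\begin{proof}
We may take $\al$ simple. Put $J=\{\al\}$. We check (\ref{EOrth}) for the highest
weights $m,m'\geq0$ of $\fsl_2(\al)$. It is trivial if their parities differ.
Otherwise fix $D$, choose $\la$ as in Lemma~\ref{LDeep} with
$\lan\la,\al^\vee\ran=m$, and put $\mu=\la+\frac{m'-m}2\al$. Then
$$
\delta_{m,m'}=\sum_\nu\,[E(\n)\ch\De(\la):L(\nu)]_q\cdot
[\bDe(\mu^*):L(\nu^*)]_q .
$$
We work modulo $q^D$. By (\ref{EPRV}), the multiplicities in a tensor product
with $E(\n)$ can be computed over $\fl$. By Lemma~\ref{LDeep} and
$E(\fu^-)\ch U(\fu^-)=1$, the first factor is therefore
$$
[E(\fu^+)E(\n_J)\ch\De_J(\la):L_J(\nu)]_q .
$$
It vanishes unless $\nu\in\la+\Z\al+Q_+$, and the second factor vanishes unless
$\nu\leq\mu$. So only $\nu\in\la+\Z\al$ contribute, and for these $E(\fu^+)$ can
be replaced by $1$.

Now apply Lemma~\ref{LDeep} to the simple root $\al^*:=-w_0\al$, which is
conjugate to $\al$. It shows that the second factor is the multiplicity of
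$L(\lan\nu,\al^\vee\ran)$ in the module $\bDe(m')$ over
$\g^{(\al^*)}\cong\g^{(\al)}$. Thus the sum is congruent to
$(\ch\De(m),\ch\bDe(m'))$, computed for $\g^{(\al)}$. As $D$ is arbitrary, the
result follows.
\end{proof}

\section{Reciprocity for current algebras}\label{SCurrent}

In this section $\g$ is a current algebra, so {\tt (Root)} holds by
(\ref{EList}). Let $\Omega$ be the Casimir operator of $\g_0$, acting on
$L(\la)$ by $\Omega(\la)=\frac12(\la,\la+2\rho)$. This function is strictly
increasing for the dominance order, satisfies $\Omega(\la^*)=\Omega(\la)$, and
takes finitely many values below any bound.

Hermitian metrics are taken to be invariant under the compact form of $\g_0$,
with different degrees orthogonal. Given metrics on $\n$ and on $M$, let
$\partial$ be the differential of the complex $\Lambda\n\otimes M$ computing
$H_*(M)$, and put $\square:=\partial\partial^*+\partial^*\partial$. We use
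Kostant's formula for affine Lie algebras \cite{GL}, \cite[Theorem 3.4.2]{Ku}:
for a suitable metric on $\n$, normalization of $\Omega$ and constant $c>0$,
\begin{equation}\label{EKostant}
\square+\Omega=c\cdot\deg\qquad\text{on }\Lambda\n .
\end{equation}

\begin{Proposition}\label{PVanish}
Let $M\in\catC(\g)$ and $a\in\mathbb R$. Suppose that $\Omega\leq a$ on $M$,
that $\Omega<a$ on $\n M$, and that $\Omega\geq a$ on $H_1(M)$. Then
$\Omega\geq a$ on $H_k(M)$ for all $k\geq1$.
\end{Proposition}
\begin{proof}
For any metric on $M$, let $\mathcal D_k$ be the restriction of
$\mathcal D:=\square+\Omega$ to
$\Lambda^k\n\otimes M\subseteq\n^{\otimes k}\otimes M$. We claim that
\begin{equation}\label{EWeitz}
\mathcal D_k=\sum_{i=1}^k\mathcal D_1^{(i)}-(k-1)\mathcal D_0,
\end{equation}
where $\mathcal D_1^{(i)}$ acts on the $i$th factor $\n$ and on $M$.

Choose a homogeneous orthonormal basis $(x_i)$ of $\n$, with exterior
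multiplications $\varepsilon_i$ and their adjoints $\iota_i$. Up to sign,
$\partial$ is the sum of $\sum\iota_i\otimes x_i$ and of a combination of the
operators $\varepsilon_l\iota_i\iota_j\otimes1$. Move each $\varepsilon$ to the
left of each $\iota$; all sums involved are finite on each vector. The terms of
order six cancel in the anticommutator, and we obtain
$$
\mathcal D=1\otimes A+\sum\varepsilon_i\iota_j\otimes A_{ij}
+\sum c_{ijlm}\,\varepsilon_i\varepsilon_j\iota_l\iota_m\otimes1,
$$
where the last sum does not depend on $M$. Taking $M=\C$ and using
(\ref{EKostant}), we see that the last sum is zero. This proves (\ref{EWeitz}).

Next we choose the metric on $M_d$, by induction on $d$. The space
$(\n\otimes M)_d$ already has a metric. The orthogonal complement $Y_d$ of
$\ker\partial$ in it maps isomorphically onto $(\n M)_d$. Put
$$
\|\partial\xi\|^2:=\lan(a-\Omega)\xi,\xi\ran\qquad(\xi\in Y_d).
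$$
This is positive definite since $\Omega<a$ on $\n M$. Extend it orthogonally to
$M_d$, using any invariant metric on an invariant complement. Then
$\square=a-\Omega$ on $Y_d$ and on $(\n M)_d$, and $\square=0$ on the
complement. Hence $\mathcal D_0\leq a$, and $\mathcal D_1=a$ on $Y_d$.

We prove by induction on $d$ that $\mathcal D_k\geq a$ in total degree $d$, for
all $k\geq1$. If $k\geq2$, then (\ref{EWeitz}) involves $\mathcal D_1$ only in
degrees $<d$, so $\mathcal D_k\geq ka-(k-1)a=a$. For $k=1$ we use the orthogonal
$\mathcal D$-invariant decomposition
$$
(\n\otimes M)_d=\partial(\Lambda^2\n\otimes M)_d\oplus\ker\square\oplus Y_d .
$$
On the first summand $\mathcal D\geq a$ by the case $k=2$, because $\mathcal D$
commutes with $\partial$. The second summand is isomorphic to $H_1(M)_d$, and on
it $\mathcal D=\Omega\geq a$. On the third, $\mathcal D=a$. This completes the
induction.

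Finally, $H_k(M)\cong\ker\square$, and $\mathcal D=\Omega$ on this kernel.
\end{proof}

\begin{Theorem}\label{TCurrent}
Every current algebra satisfies {\tt (BGG)}.
\end{Theorem}
\begin{proof}
By (\ref{EH1}), Proposition~\ref{PVanish} applies to $\bDe(\la)$ with
$a=\Omega(\la)$, and to $\De(\la)$ with $a$ slightly larger than $\Omega(\la)$.
So for $k\geq1$ we have $\Omega>\Omega(\la)$ on $H_k(\De(\la))$, and
$\Omega\geq\Omega(\mu)$ on $H_k(\bDe(\mu^*))$. By Lemma~\ref{LTypes}, the space
$\Tor_k(\De(\la),\bDe(\mu^*))$ vanishes: use the first inequality if
$\Omega(\mu)\leq\Omega(\la)$, and the second otherwise. Now
Lemma~\ref{LLowTor}(i) gives (\ref{EOrth}).
\end{proof}

\section{Rank one}\label{SRankOne}

Throughout this section $\g_0=\fsl_2$ and $\g$ satisfies {\tt (BGG)}. We identify
weights with integers. By Proposition~\ref{PRoot}, the weights of $\g$ are even.

\subsection{The recurrence}\label{SSRec}
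Put
$$
\chi_m:=\ch L(m)=y^m+y^{m-2}+\dots+y^{-m},\qquad p_m:=\ch\bDe(m),\qquad
b_m:=\DIM B_m .
$$
Then $p_m$ is a monic polynomial of degree $m$ in $\chi_1$ over $\Z[[q]]$, of the
same parity as $m$. By (\ref{EOrth}) and Proposition~\ref{PFree},
$(p_m,p_{m'})=\delta_{m,m'}/b_m$. Multiplication by $\chi_1$ is self-adjoint, so
for $m\geq1$ we have the three-term recurrence
\begin{equation}\label{ERec}
p_{m+1}=\chi_1p_m-(1-u_m)p_{m-1},\qquad b_m=\frac{b_{m-1}}{1-u_m},
\end{equation}
with $u_m\in q\Z[[q]]$. Put $r_m:=\DIM\bDe(m)^{m-2}$. Comparing the coefficients
of $y^{m-1}$ gives
\begin{equation}\label{ESecond}
r_{m+1}-r_m=u_m\qquad(m\geq1),\qquad r_0=0,\quad r_1=1 .
\end{equation}
The $u_m$ depend only on the $p_m$. So, by Lemma~\ref{LIdeal}, they do not change
if $\g$ is replaced by the ideal generated by $\g_0$.

\subsection{An integral domain}\label{SSDomain}
The dual $U(\g)^*$ is a commutative algebra under the product dual to the
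coproduct. An element $x\in\g$ acts on it by the derivation
$(x\phi)(a)=\phi(ax)$.

Let $\tilde R_m$ be the graded dual of $P(m)$, embedded in $U(\g)^*$ by means of
the map $a\mapsto av$. We give $(P(m)_d)^*$ the degree $d$. Let
$s,s'\in\tilde R_1$ be the basis of $L(1)^*$ dual to $v,f_1v$. Multiplication
$U(\n)\otimes U(\fsl_2)\to U(\g)$ is an isomorphism of coalgebras. Hence
$$
\tilde R:=\bigoplus_{m\geq0}\tilde R_m\cong U(\n)^\circ\otimes\C[s,s'],
$$
where the graded dual $U(\n)^\circ$ is a polynomial algebra. The elements $s$
and $s'$ are killed by $\n$. Also, $s$ is invertible in $U(\g)^*$, since
$s(1)=1$.

By (\ref{EPres}), the graded dual of $\De(m)$ is
$$
R_m:=\{\phi\in\tilde R_m\mid x\phi=0\ \text{for all }x\in\n^{>0}\}.
$$
So $R:=\bigoplus_mR_m$ is a subalgebra of $\tilde R$ containing $s$ and $s'$.

\begin{Lemma}\label{LPrime}
The ring $\bar R:=R/sR$ is an integral domain.
\end{Lemma}
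\begin{proof}
Let $\phi\in\tilde R$ with $s\phi\in R$. For $x\in\n^{>0}$ we have
$s\cdot x\phi=x(s\phi)=0$, so $x\phi=0$ and $\phi\in R$. Thus $\bar R$ embeds in
the domain $\tilde R/s\tilde R\cong U(\n)^\circ\otimes\C[s']$.
\end{proof}

Let $R_{m,j}$ be the graded dual of $\De(m)^{m-2j}$. This makes $R$ and $\bar R$
into bigraded algebras, with $s\in R_{1,0}$ and $s'\in R_{1,1}$. The algebra
$\n^0$ acts on $R_{m,j}$ by derivations which lower the degree, dually to the
right action of $B_m$. Put
$$
T_m:=(\bar R_{m,0})^{\n^0}.
$$
By Lemma~\ref{LPrime}, $T:=\bigoplus_mT_m$ is an integral domain.

\begin{Proposition}\label{PT}
For $m\geq1$ we have $\DIM T_m\leq u_m$. In particular, the coefficients of $u_m$
are non-negative. If $u_m\neq0$, then $T_m\neq0$.
\end{Proposition}
\begin{proof}
The invariants $(R_{m,1})^{\n^0}$ form the dual of $\bDe(m)^{m-2}$. By
(\ref{ESecond}), the space
$$
Z:=(R_{m+1,1})^{\n^0}\big/\,s\,(R_{m,1})^{\n^0}
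$$
has graded dimension $u_m$. We embed $T_m$ in $Z$.

The map $sR_{m-1,0}\to R_{m,1}$, $s\psi\mapsto s'\psi$, commutes with $\n^0$, so
it is a homomorphism of $B_m$-modules. By Proposition~\ref{PFree}, its target is
the graded dual of a free $B_m$-module. So it extends to a homomorphism
$\eta:R_{m,0}\to R_{m,1}$ of degree zero. Define
$$
\Theta:R_{m,0}\to R_{m+1,1},\qquad\Theta(\phi):=s'\phi-s\,\eta(\phi).
$$
This map commutes with $\n^0$ and kills $sR_{m-1,0}$. Hence it induces a map
$T_m\to Z$. If $\Theta(\phi)\in sR$, then $s'\phi\in sR$, and so $\phi\in sR$ by
Lemma~\ref{LPrime}. Therefore $T_m\to Z$ is injective.

Finally, if $u_m\neq0$, then $\DIM\bar R_{m,0}=b_m-b_{m-1}\neq0$. An element of
lowest degree in $\bar R_{m,0}$ is killed by $\n^0$.
\end{proof}

\begin{Definition}
We call $\g$ {\em thin} if every $u_m$ is either $0$ or a power of $q$.
\end{Definition}

\begin{Corollary}\label{CThin}
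If every $B_m$ has subexponential growth, then $\g$ is thin. In particular, this
is so if $\g$ has subexponential growth.
\end{Corollary}
\begin{proof}
If $u_m\geq q^i+q^j$, then $b_m\geq1/(1-q^i-q^j)$ by (\ref{ERec}). The last
series has radius of convergence less than $1$.
\end{proof}

\begin{Corollary}\label{CSemigroup}
Suppose that $\g$ is thin. Then $S:=\{m\geq1\mid u_m\neq0\}$ is closed under
addition, and there is a rational $\kappa>0$ such that $u_m=q^{\kappa m}$ for all
$m\in S$.
\end{Corollary}
\begin{proof}
For $m\in S$ write $u_m=q^{d_m}$. By Proposition~\ref{PT}, the space $T_m$ is
one-dimensional and lies in degree $d_m$, while $T_m=0$ for positive $m\notin S$.
Since $T$ is a domain, $S$ is closed under addition and $d_{m+m'}=d_m+d_{m'}$.
Hence $m'd_m=d_{mm'}=md_{m'}$.
\end{proof}

\subsection{Classification in rank one}

\begin{Theorem}\label{TRankOne}
If $\g$ is thin, then the ideal generated by $\g_0$ is $\fsl_2$, $\fsl_2[t]$ or
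$\fsl_3[t]^\sigma$ with $\sigma\neq1$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{LIdeal}, we may assume that this ideal is $\g$. Then $B_0=\C$.

\vspace{1mm}
\noindent
{\em Step 1: the character of $\n$.} Induction using (\ref{ERec}) gives
$$
p_m=\chi_m+\sum_{j=1}^{m-1}u_j\,p_{j-1}\,\chi_{m-j-1}.
$$
Put $w:=y^{-2}$. For $m$ large compared with $j$, the multiplicity of $L(m-2i)$
in $p_{j-1}\chi_{m-j-1}$ is the coefficient of $w^i$ in $y^{-j-1}p_{j-1}$. Let
$m\to\infty$. By Lemma~\ref{LDeep} and Corollary~\ref{CSemigroup}, we obtain
\begin{equation}\label{EPsi}
\Psi:=\ch\Sym(\n^{<0})=1+\sum_{j\geq1}u_j\,y^{-j-1}p_{j-1},\qquad
\DIM\Sym(\n^0)=\prod_{j\geq1}\frac1{1-u_j}.
\end{equation}
So the $u_j$ determine $\ch\n$. As $p_{j-1}$ involves only $u_1,\dots,u_{j-2}$,
the series $\Psi$ is a combination of square-free monomials in the $u_j$, with
coefficients independent of $\g$. The coefficient of the monomial $u_j$ is
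$$
y^{-j-1}\chi_{j-1}=w+w^2+\dots+w^j .
$$

If $S=\emptyset$, then $\n=0$. So let $m:=\min S$. From now on we measure degrees
in units of $\kappa$, so that $u_j=q^j$ for $j\in S$.

\vspace{1mm}
\noindent
{\em Step 2: $m\leq2$.} The only non-zero square-free monomials of degrees $m$
and $2m$ are $u_m$ and $u_{2m}$. So the lowest component of $\n^{<0}$ lies in
degree $m$ and has character $w+\dots+w^m$, and the coefficient of $q^{2m}$ in
$\Psi$ is $w+\dots+w^{2m}$. If $m\geq3$, the symmetric square of the lowest
component contains $w^4$ twice. This is a contradiction.

\vspace{1mm}
\noindent
{\em Step 3: $S$ is the set of all multiples of $m$.} Let $\fp$ be $\fsl_2[t]$ if
$m=1$ and $\fsl_3[t]^\sigma$ if $m=2$, with $\deg t=m$. By
Theorem~\ref{TCurrent} and Corollary~\ref{CThin}, everything above applies to
$\fp$. The lowest component of $\fp_{>0}$ is $L(2m)$, in degree $m$, and all
degrees of $\fp$ are multiples of $m$. So the series $u_j'$ of $\fp$ is $q^j$ if
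$m$ divides $j$, and is zero otherwise. Write $\Psi'$ for the series $\Psi$ of
$\fp$.

If $m=1$, there is nothing to prove. Let $m=2$, and suppose that $S$ has an odd
element. Let $l\geq3$ be the smallest one. Then $\n^{<0}$ vanishes in odd degrees
below $l$, and has dimension $l$ in degree $l$. A square-free monomial of even
degree which involves an odd index involves two different ones, so its degree
exceeds $2l$. Hence $\Psi$ and $\Psi'$ agree in all even degrees $\leq2l$. It
follows by induction that $\n^{<0}$ and $\fp^{<0}$ have the same character in
positive even degrees $<2l$. In degree $2l$ we get
$$
\dim\fp^{<0}_{2l}=\dim\n^{<0}_{2l}+\dim\Sym^2(\n_l^{<0})\geq\binom{l+1}2\geq6 .
$$
But the components of $\fp$ are $L(2)$ and $L(4)$, so the left hand side is at
most $2$. This contradiction proves Step 3.

\vspace{1mm}
\noindent
{\em Step 4: $\g\cong\fp$.} We now have $u_j=u_j'$ for all $j$, so
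$\ch\g=\ch\fp$ by (\ref{EPsi}). In particular, every type of $\n$ is $2k$ with
$1\leq k\leq m$.

Since $B_{m-1}=\C$, the space $T_m$ is dual to $I/I^2$, where $I$ is the
augmentation ideal of $B_m$. So $I/I^2$ lies in degree $m$. Suppose that $L(2k)$
occurs in $\n/[\n,\n]$ in degree $j$. A non-zero map $L(2k)\otimes L(m)\to L(m)$
then makes $L(m)\oplus q^jL(m)$ into a $\g$-module generated in degree zero. This module
is a quotient of $\De(m)$, and its weight space of weight $m$ shows that
$(I/I^2)_j\neq0$. Hence $j=m$, and $\n$ is generated by its lowest component
$L(2m)$.

A lowest weight vector $e_0$ of this component satisfies (\ref{ESerre}), because
the left hand side has weight $-2m-2$, which is not a weight of $\g$. So there is
a surjection $\fp\to\g$. It is an isomorphism since the characters agree.
\end{proof}

\section{The classification}\label{SClass}

\subsection{Higher rank}

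\begin{Theorem}\label{TStructure}
Suppose that $\g$ satisfies {\tt (BGG)} and that every $\g^{(\al)}$ is thin. Then
$\g$ is of current type.
\end{Theorem}
\begin{proof}
By Proposition~\ref{PRoot}, we may assume that $\g_0$ is semisimple. Let $\fc_0$
be a simple factor, and let $N$ and $\fc$ be as in (\ref{EIdeal}). We claim that
$\fc$ is either $\fc_0$ or a current algebra.

This claim implies the theorem. Indeed, it gives $\fc=N$ for each simple factor.
By {\tt (Root)}, the algebra $\g$ is the direct sum of these subspaces $N$ and of
the centralizer of $\g_0$.

If $\fc_0=\fsl_2(\al)$, then $\fc$ is also the ideal of $\g^{(\al)}$ generated by
$\fc_0$, and the claim is Theorem~\ref{TRankOne}. So assume that $\fc_0$ has rank
at least $2$ and that $N\neq\fc_0$. By Theorem~\ref{TRankOne}, for each root
$\be$ we have
\begin{equation}\label{EBounds}
\dim\n_j^\be\leq1\ \text{ for all $j$},\qquad\n^{k\be}=0\ \text{ for }k\geq3 .
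\end{equation}
Let $d>0$ be minimal with $N_d\neq0$, and let $V\cong L(\theta_0)$ be a simple
submodule of $N_d$.

\vspace{1mm}
\noindent
{\em Step 1: $\fc_0$ and $V$ generate $\fc$.} Let $\al$ be a short root of
$\fc_0$, or any root in the simply laced case. It is a weight of every
non-trivial simple $\fc_0$-module whose weights lie in the root lattice. So the
ideal of $\g^{(\al)}$ generated by $\fsl_2(\al)$ is a current algebra with
$\deg t=d$. Its component of degree $d$ is simple and contains $V^\al$, hence
lies in $V$. Therefore the subalgebra generated by $\fc_0$ and $V$ contains
$\n^\al$. So it contains $N$, and it equals $\fc$. We also see that
$\fc^\al_{jd}\neq0$ for all $j\geq0$.

\vspace{1mm}
We shall use the following observation. Outside type ${\tt G}_2$, two
non-proportional roots forming an acute angle lie on adjacent root lines of the
plane which they span. Hence
\begin{equation}\label{EAcute}
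\text{no combination of them with positive coefficients is a multiple of a
root.}
\end{equation}

\noindent
{\em Step 2: $(\fc_0,\theta_0)$ is on the list (\ref{EList}).} By {\tt (Root)} and
(\ref{EBounds}), $\theta_0$ is $\be$ or $2\be$ for a dominant root $\be$. Suppose
that $\theta_0=2\be$. In type ${\tt G}_2$, the short roots have multiplicity $2$
in $L(2\theta_s)$, and $3\theta_s$ is a weight of $L(2\theta)$. Both contradict
(\ref{EBounds}).

In the other types, take $i$ with $(\al_i,\be)>0$. If
$\lan\al_i,\be^\vee\ran=1$, then $s_\be(2\be-\al_i)=-\be-\al_i$ is a weight of
$V$, contrary to (\ref{EAcute}). So $\be$ is short and $\al_i$ is long. For the
highest short root this happens only in type ${\tt B}_\ell$.

\vspace{1mm}
\noindent
{\em Step 3: a lowest weight vector $e_0\in V$ satisfies (\ref{ESerre}).} If
$(\al_i,\theta_0)=0$, the relation holds in $V$. Otherwise its left hand side has
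a weight conjugate to $\al_i+\theta_0$. Outside type ${\tt G}_2$, this is not a
weight of $\g$, by (\ref{EAcute}). In type ${\tt G}_2$ with $\theta_0=\theta$, it
is three times a short root, which is excluded by (\ref{EBounds}).

There remains type ${\tt G}_2$ with $\theta_0=\theta_s$. Here $\dim V=7$,
$\Lambda^2V\cong V\oplus\fc_0$, and the left hand side of (\ref{ESerre}) is an
element of $[V,V]$ whose weight is a long root. Suppose it is non-zero. Then
$\fc_{2d}=[V,V]\cong\fc_0$ by (\ref{EBounds}). Next, $\fc_{3d}$ is a non-zero
quotient of $V\otimes\fc_0\cong V\oplus L(2\theta_s)\oplus L(\theta+\theta_s)$.
By (\ref{EBounds}) and {\tt (Root)}, we get $\fc_{3d}\cong V$.

The equivariant maps $\Lambda^2V\to\fc_0$ and $\fc_0\otimes V\to V$ are unique up
to scalars. So the Jacobi identity in degree $3d$ shows that they make
$\fc_0\oplus V$ into a $\Z/2$-graded Lie algebra. This Lie algebra is simple of
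dimension $21$, hence of type ${\tt B}_3$ or ${\tt C}_3$. But all automorphisms
in these types are inner, so the fixed subalgebra of an involution has rank $3$.
This is a contradiction.

\vspace{1mm}
By Steps 1--3 and \S\ref{SSCurrent}, there is a graded surjection $\fp\to\fc$
from a current algebra with $\deg t=d$. It is injective, because each $\fp_{jd}$
is a simple $\fc_0$-module and $\fc_{jd}\neq0$.
\end{proof}

\subsection{Finiteness for current algebras}
The next result is known; see \cite{CP,CI,Ch} and the references there. It
follows quickly from what we have proved.

\begin{Proposition}\label{PFinite}
If $\g$ is a current algebra, then $\bDe(\la)$ is finite dimensional and $B_\la$
is a polynomial algebra in finitely many variables.
\end{Proposition}
\begin{proof}
Let $\al$ be a positive root. By Theorem~\ref{TCurrent},
Proposition~\ref{PReduction} and Corollary~\ref{CThin}, the algebra $\g^{(\al)}$
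is thin. So its series $r_m$ are polynomials, by (\ref{ESecond}). The
$\g^{(\al)}$-submodule of $\bDe(\la)$ generated by $v$ is a quotient of
$\bDe(\lan\la,\al^\vee\ran)$. Hence $\n^{-\al}_jv=0$ for $j\gg0$.

If $-2\al$ is a weight, then $\n_j^{-2\al}$ is spanned by a bracket of two
elements of $\n^{-\al}$ of degrees close to $j/2$. So it also kills $v$ for
$j\gg0$. Thus the ideal $\n_{\geq j}$ kills $v$, and hence all of $\bDe(\la)$,
for $j\gg0$. Since $\bDe(\la)$ has finitely many weights, it is finite
dimensional by the PBW theorem.

The algebra $B_\la$ is commutative, because $\n^0$ is abelian. Let $F$ be a
minimal free resolution of the $B_\la$-module $\C$. By Proposition~\ref{PFree},
$\De(\la)\otimes_{B_\la}F$ is a resolution of $\bDe(\la)$. As in the proof of
Theorem~\ref{TCurrent}, $\Tor_k(\De(\la),L(\la^*))$ is $\C$ for $k=0$ and
vanishes for $k>0$. Therefore
$$
\Tor_k^{B_\la}(\C,\C)\cong\Tor_k(\bDe(\la),L(\la^*)).
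$$
By (\ref{EKostant}), each type has finite total multiplicity in $H_*(\n,\C)$.
Since $\bDe(\la)$ is finite dimensional, the sum of the right hand sides over all
$k$ is finite dimensional. So $B_\la$ is finitely generated and has finite global
dimension. It is therefore a polynomial algebra.
\end{proof}

\begin{Corollary}\label{CSufficient}
If $\g=\fc\rtimes\fa$ is of current type, then {\tt (SC1)} and {\tt (HWC)} hold.
The algebras $B_\la$ are all left Noetherian if and only if $U(\fa_+)$ is.
\end{Corollary}
\begin{proof}
By (\ref{EPres}), the standard and proper standard modules of $\fc$ are outer
tensor products of those of its factors. So $\fc$ satisfies {\tt (BGG)}, its
proper standard modules are finite dimensional, and the endomorphism algebras
$B'_\la$ of its standard modules are polynomial. By Lemma~\ref{LIdeal}, the first
two properties pass to $\g$. Now apply Lemma~\ref{LFilt} and
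Proposition~\ref{PFree}.

By Lemma~\ref{LIdeal}(ii), $B_\la=U(\fa_+)\otimes B_\la'$ is a smash product, in
which $\fa_+$ acts on $B'_\la$ by derivations of positive degree. The ideals
$U(\fa_+)\otimes(B'_\la)_{\geq k}$ form a filtration which is finite in each
degree. The associated graded algebra is a polynomial ring over $U(\fa_+)$ in
finitely many central variables. So $B_\la$ is left Noetherian if $U(\fa_+)$ is.
Conversely, $B_0=U(\fa_+)$.
\end{proof}

\subsection{Proofs of the main theorems}\label{SSProofs}

\begin{proof}[Proof of Theorem C]
(i)$\implies$(ii) is Proposition~\ref{PSCBGG}. For (ii)$\implies$(iii), use
Proposition~\ref{PReduction}, Corollary~\ref{CThin} and
Theorem~\ref{TStructure}. Finally, (iii)$\implies$(i) is
Corollary~\ref{CSufficient}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Corollary~\ref{CSufficient} gives (iii)$\implies$(ii), and (ii)$\implies$(i) is
clear. Assume (i). Then {\tt (BGG)} and {\tt (Root)} hold, and every $\bDe(\la)$
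is finite dimensional by {\tt (FGen)}. A connected graded left Noetherian algebra
has subexponential growth \cite[Theorem 0.1]{SZ}. So every $B_\la$, and hence
every $\De(\la)$, has subexponential growth. By Theorem~\ref{TStructure} and
Corollary~\ref{CSufficient}, it suffices to prove that each $\g^{(\al)}$ is thin.
Let $\fc_0$ be the simple factor of $\g_0$ having the root $\al$, and let $\fc$
be the ideal it generates.

Suppose first that $\fc_0=\fsl_2(\al)$, with fundamental weight $\omega$. By
Lemma~\ref{LIdeal}(i), the characters $p_m$ for $\g^{(\al)}$ are the characters
of the $\g$-modules $\bDe(m\omega)$. They are orthogonal for the form attached to
$\g$, with $(p_m,p_m)=1/\DIM B_{m\omega}$. The derivation of (\ref{ERec}) applies
to this form as well, and gives
$$
\DIM B_{m\omega}=\DIM B_{(m-1)\omega}/(1-u_m).
$$
The argument of Corollary~\ref{CThin} now shows that $\g^{(\al)}$ is thin.

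Suppose next that $\fc_0$ has rank at least $2$. Then $\fc$ has finitely many
types. Indeed, a non-zero type is $k\be$ for a dominant root $\be$. If
$(\al_i,\be)>0$, then $k\be-\al_i$ is a weight, and it lies on a root line for
only finitely many $k$.

The $\g$-module $\fc$ is generated by $\fc_0\cong L(\theta)$, so it is a quotient
of $P(\theta)$. The filtration in {\tt (SC1)} induces a filtration of $\fc$ by
quotients of shifted modules $\De(\mu)$, and such a quotient is zero unless $\mu$
is a type of $\fc$. The multiplicities in the filtration are those of
(\ref{EBGG}), so they are polynomials. Hence $\fc$ has subexponential growth. The
ideal of $\g^{(\al)}$ generated by $\fsl_2(\al)$ lies in $\fc$, so it is thin by
Lemma~\ref{LIdeal} and Corollary~\ref{CThin}. It has the same series $u_m$ as
$\g^{(\al)}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\catC(\g)$ be affine highest weight. By Theorem A, $\g=\fc\rtimes\fa$ is of
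current type. By Lemma~\ref{LDeep}, the commutativity of the $B_\la$ implies that
$\n^0$ is abelian. So $\fa_+$ is abelian and kills the zero weight space of
$\fc$. Each simple $\g_0$-submodule of $\fc$ is generated by its zero weight
space, and $\fa_+$ commutes with $\g_0$. Hence $[\fa_+,\fc]=0$. Finally,
$B_0=\Sym(\fa_+)$ is finitely generated, so $\fa$ is finite dimensional.

Conversely, if $\g=\fc\times\fa$ with $\fa$ finite dimensional abelian, then
$B_\la=\Sym(\fa_+)\otimes B'_\la$ is a polynomial algebra, and
Corollary~\ref{CSufficient} applies.
\end{proof}

\begin{Remark}\label{ROrders}
If $\g$ satisfies {\tt (Root)}, then Theorems A, B and C hold for every partial
order refining the dominance order. Indeed, the standard modules for such an
order are still given by (\ref{EPres}). The proof of Proposition~\ref{PSCBGG}
goes through with (\ref{EH1}) in place of Lemma~\ref{LSC}, and no other use of
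{\tt (SC1)} above depends on the order.
\end{Remark}

\section{Examples}\label{SEx}

\subsection{Map algebras}
Let $A$ be a finitely generated connected graded commutative algebra. By
Theorem C, the Lie algebra $\fs\otimes A$ satisfies BGG reciprocity if and only
if $A$ is $\C$ or $\C[t]$. By Remark~\ref{ROrders}, refining the order does not
help. More generally, let a finite group $\Gamma$ act on $\fs$ and, preserving
the grading, on $A$. Then the equivariant map algebra $(\fs\otimes A)^\Gamma$ has
polynomial growth and a reductive degree zero part. So it satisfies BGG
reciprocity if and only if it is of current type.

\subsection{Free Lie algebras}\label{SSFree}
Let $\g_0=\fsl_2$, and let $\n$ be the free Lie algebra on a non-trivial module
with even weights, placed in degree $1$. Then $H_k(\n,-)=0$ for $k\geq2$. So
{\tt (BGG)} holds by (\ref{EH1}) and Lemma~\ref{LLowTor}. But $\g$ is not of
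current type, since its non-trivial isotypic components have unbounded weights.
Thus the growth condition in Theorem C is needed.

\subsection{Vector fields}
Consider the algebra of all polynomial vector fields on $\C^n$ vanishing at the
origin. It fails {\tt (Root)}, because the Euler field lies in the center of
$\g_0$ and acts non-trivially. So it is not highest weight for the dominance
order. For the same reason it is highest weight in a trivial way, with
$\De(\la)=L(\la)$, for the order generated by declaring the types of
$\n\otimes L(\la)$ to be larger than $\la$. Theorem D says that for Hamiltonian
and divergence-free fields no such choice of order exists.

\begin{proof}[Proof of Theorem D]
Put $V=\C^n$. Here $\g_0$ is $\mathfrak{sp}(V)$ or $\fsl(V)$, and $\n$ is
generated by the space $\n_1$ of quadratic fields. The center of the
corresponding group acts on $\n_1$ by a non-trivial character.

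Let $\la$ be a minimal element. All types of $\De(\la)$ equal $\la$, so $\n_1$
acts on it by zero, and $\De(\la)=L(\la)$. Thus
$H_k(\De(\la))=H_k(\n,\C)\otimes L(\la)$. By Lemma~\ref{LSC}, it suffices to find
a non-zero invariant in $H_k(\n,\C)$ for some $k\geq1$. In degree $k$, this
homology is the kernel of
$$
\partial:\Lambda^k\n_1\to\n_2\otimes\Lambda^{k-2}\n_1 .
$$

In the Hamiltonian case take $k=2$. The module $\n_1\cong\Sym^3V$ has a
non-zero invariant skew form, and $\n_2\cong\Sym^4V$ has no invariants.

In the divergence-free case take $k=n$. Recall that
$\n_j\subseteq\Sym^{j+1}V^*\otimes V$. By the first fundamental theorem of
invariant theory, the invariants in the target of $\partial$ are spanned by
contractions in which one determinant joins $n$ factors $V^*$. These factors are
distributed among $n-1$ symmetric powers, so the target has no invariants.

For $X\in\n_1$, let $J(X)$ be the matrix of constant $1$-forms
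$d(\partial_jX^i)$. Then
$$
(X_1,\dots,X_n)\mapsto\sum_{\tau\in S_n}\operatorname{sgn}(\tau)
\operatorname{tr}\big(J(X_{\tau(1)})\wedge\dots\wedge J(X_{\tau(n)})\big)
\in\Lambda^nV^*
$$
is an invariant alternating form on $\n_1$. Evaluate it on the divergence-free
fields $X_i=x_{i+1}^2\partial_i$, $i\in\Z/n$. Only the $n$ cyclic rotations
$\tau$ contribute, and each contributes
$2^n\,dx_2\wedge\dots\wedge dx_n\wedge dx_1$. So the form is non-zero, and
$\Lambda^n\n_1$ contains a non-zero invariant.
\end{proof}

\end{document}
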